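\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\X}{{\cal X}}

\begin{document}

\begin{center}
{\Large Optimal Order Estimation of Markov Chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an estimator of the Markov order over a countable alphabet which converges almost
surely to the order, finite or infinite, for all stationary ergodic processes and all
recurrent chains. The probability that it ever exceeds the order is at most $\alpha$. It
discards a wrong order $k$ after about $\log(1/\alpha)/I_k$ observations, where $I_k$ is a
conditional mutual information, and it detects perturbations with $I_k$ as small as
$(1+\epsilon)\log\log n/n$. Both constants are best possible. Over an alphabet of $a$
letters, the likelihood with penalty $c\,a^r\log\log n$ and no cutoff on the order $r$ is
strongly consistent if and only if $c>1/(a-1)$. This answers a question of Csisz\'ar,
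Shields and van Handel. Over an uncountable alphabet no consistent estimator exists.
\end{abstract}

\section{Introduction}

An observer who receives the outputs $X_0,X_1,\dots$ of an unknown stationary ergodic
source may wish to learn how far back its memory extends. Whether the memory is finite
cannot be decided, even in the limit (Bailey \cite{Bailey}, Morvai and Weiss \cite{MWclass}).
Nevertheless the order, regarded as an element of $\{0,1,\dots,\infty\}$, can be estimated.
Morvai and Weiss \cite{MW} gave an estimator which converges to it almost surely over any
countable alphabet; see Peres and Shields \cite{PS} for a related finite alphabet scheme.
The estimator in \cite{MW} reacts to a difference of empirical conditional probabilities
once it exceeds $n^{-\beta}$, with $\beta<1/2$. This leaves open how soon the order can be
found and how weak a dependence can be seen.

More is known for finite alphabets. Optimal error exponents were found by Finesso, Liu and
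Narayan \cite{FLN} and by Gassiat and Boucheron \cite{GB}. Tests and estimators can be
built from universal codes, cf.\ Ryabko and Astola \cite{RA} and D\c{e}bowski \cite{De},
who points to the difficulty of doing so for infinite alphabets. Recently Sethi et al.\
\cite{Sethi} gave sequential tests for finite state chains whose stopping time is optimal
as the level tends to zero. Their threshold grows like $\log n$.

Much attention has gone to the least penalty under which maximum likelihood finds the order.
If the alphabet has $a$ letters and a bound on the order is known, then the penalty
$Ca^r\log\log n$, of the type introduced by Hannan and Quinn \cite{HQ}, suffices for large
$C$ (Finesso \cite{Fi}). Without such a bound, Csisz\'ar and Shields \cite{CS} and
Csisz\'ar \cite{Cs} proved consistency for penalties of size $a^r\log n$ and asked whether
$\log\log n$ is enough. Van Handel \cite{vH} showed that it is, for a large constant, if
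only orders below a small multiple of $\log n$ are allowed to compete. He left open whether
this cutoff can be removed. For independent samples see Gassiat and van Handel \cite{GvH}.

We will strengthen the theorem of \cite{MW} by giving one estimator, for a countable
alphabet, which is optimal both for small error probabilities and for weak dependence. No
entropy or mixing assumption is made, and null recurrent chains are also covered. The same
method removes the cutoff in \cite{vH} and gives the exact constant. Finally we will see
that the order cannot be estimated for transient chains or over uncountable alphabets.

Our upper bounds combine a moment inequality of Agrawal \cite{Ag} with reverse martingales,
as used by Manole and Ramdas \cite{MR}, and with the usual division of counts into geometric
ranges, cf.\ Garivier and Leonardi \cite{GL}. The additional point is to encode the ranges of
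all the counts jointly, so that $\log\log n$ is paid once rather than once for each word. The
iterated logarithm lower bound follows the idea of Farrell \cite{Fa}. The example for
uncountable alphabets hides information in the fine digits of a variable, as in Shah and
Peters \cite{SP}. Boeken et al.\ \cite{Bo} and Sutherland \cite{Su} have obtained pointwise
impossibility results for testing conditional independence from independent samples.

\section{The Order Estimator}

Until Theorem 4 the alphabet $\X$ is a subset of $\{1,2,\dots\}$. Logarithms are natural,
$D(\cdot\|\cdot)$ is relative entropy, and $X_m^n=(X_m,\dots,X_n)$. Stationary processes are
taken to be two sided, and estimators at time $n$ are functions of $X_0^n$. When $k$ is fixed,
$z'$ stands for the last $k$ letters of a word $z$.

A process is a {\em chain of order at most $k$} if there are transition probabilities
$p(x|w)$, $w\in\X^k$, such that $P(X_t=x|X_0^{t-1})=p(x|X_{t-k}^{t-1})$ almost surely for all
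$t\ge k$. The {\em order} $\kappa$ is the least such $k$, and $\kappa=\infty$ if there is none.
We call a chain of order $\kappa$ {\em recurrent} if the blocks $X_{t-\kappa}^{t-1}$ form an
irreducible recurrent chain, positive or null, on some set $S$, with any initial law on $S$.
Here $\kappa$ is understood to be minimal for the transition probabilities: if $\kappa\ge1$,
some two words of $S$ differ only in their first letter and have different laws $p(\cdot|z)$.

For a stationary process let $P(z)$ be the probability of the word $z$ and $p(\cdot|z)$ the
conditional law of the letter after it. Put
$$
I_{k,r}=\sum_{z\in\X^r}P(z)\,D\big(p(\cdot|z)\,\|\,p(\cdot|z')\big),\qquad
I_k=I_k(P)=\sup_{r>k}I_{k,r}\in[0,\infty].
$$
Thus $I_k$ is the conditional mutual information of $X_0$ and the whole past, given
$X_{-k}^{-1}$. It vanishes exactly when $\kappa\le k$.

\medskip
We now define the statistics. Fix $r\ge1$ and $b\ge2$, and let $B=\{1,\dots,b\}$. For
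$z\in B^r$ and $1\le y\le b+1$ let
$$
N_n(z,y)=\#\{r\le t\le n:\ X_{t-r}^{t-1}=z,\ \min(X_t,b+1)=y\},
$$
$$
N_n(z)=\sum_yN_n(z,y),\qquad \hat p_n(y|z)=N_n(z,y)/N_n(z).
$$
Words with $N_n(z)=0$ are left out of all sums. For $k<r$ let
$$
\Lambda_n(k,r,b)=\min_q\sum_{z\in B^r}N_n(z)\,D\big(\hat p_n(\cdot|z)\,\|\,q(\cdot|z')\big),
$$
where $q$ ranges over transition probabilities from $B^k$ to $\{1,\dots,b+1\}$. The minimum is
attained by pooling the counts of the words with the same $z'$.

Let $M_n$ and $m_n$ be the largest and the smallest of the positive counts $N_n(z)$,
$z\in B^r$. Both are set to $1$ if there are none. For a fixed $0<\alpha<1$ define
$$
t_n(r,b)=\Big(1+\frac1b\Big)^3\Big[\log\frac1\alpha+\log\log(eM_n)
+4b^{r+2}\log\log\frac{e^eM_n}{m_n}\Big].
$$
Our estimate $\chi_n$ is the least $k\ge0$ such that
$$
\Lambda_n(k,r,b)\le t_n(r,b)\qquad\mbox{for all } r>k \mbox{ and } b\ge2 .
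$$
Since $\Lambda_n\le nb$ and $t_n\ge4b^{r+2}$, only the finitely many pairs with $4b^{r+1}<n$
have to be examined.

\medskip
To speak of weak dependence we need one more definition. A function of $x_{-\infty}^0$ is
{\em quasilocal} if it is a uniform limit of bounded functions of finitely many coordinates.
Let $Q$ be a stationary ergodic chain of order $k$ with transition probabilities $q$. Let $g$
be quasilocal with $|g|\le1$, write $g_t=g(X_{-\infty}^t)$, and assume that
$$
\sum_xq(x|x_{-k}^{-1})\,g(x_{-\infty}^{-1},x)\equiv0,\qquad
E_Q(g_0|X_{-k}^0)=0,\qquad \sigma^2=E_Qg_0^2>0 .
$$
The second condition says that $g$ is orthogonal to the chains of order $k$. A {\em
perturbation} of $Q$ is a family of stationary ergodic processes $P_\theta$,
$0<\theta<\theta_0\le1/2$, with
$$
P_\theta(X_0=x|X_{-\infty}^{-1})=q(x|X_{-k}^{-1})\big(1+\theta g(X_{-\infty}^{-1},x)\big),
$$
such that for every word $z$ we have $P_\theta(z)\to Q(z)$ as $\theta\to0$, and
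$P_\theta(z)=0$ if $Q(z)=0$. For example, if $Q$ is a sequence of fair signs then
$g=x_0x_{-1}$ gives chains of order one, and $g=x_0\sum_{j\ge1}2^{-j}x_{-j}$ gives processes
of infinite order. We will see that $I_k(P_\theta)\sim\sigma^2\theta^2/2$.

\bigskip\noindent
{\bf THEOREM 1.} {\it
\begin{itemize}
\item[(a)] For every stationary ergodic process and every recurrent chain,
$\chi_n\to\kappa$ almost surely.
\item[(b)] For every chain of order at most $k$, stationary or not,
$$P(\chi_n>k \mbox{ for some } n)\le\alpha .$$
\item[(c)] For a stationary ergodic process and $k<\kappa$, let $T_k(\alpha)$ be the first time
from which $\chi_n>k$ holds forever. Then, with $1/\infty=0$,
$$\limsup_{\alpha\to0}\frac{T_k(\alpha)}{\log(1/\alpha)}\le\frac1{I_k}\quad\mbox{almost surely.}$$
\item[(d)] Let $P_\theta$ be a perturbation of a chain of order $k$, and let $\theta_n\to0$. If
$$\liminf_{n\to\infty}\frac{nI_k(P_{\theta_n})}{\log\log n}>1$$
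then $P_{\theta_n}(\chi_n>k)\to1$.
\end{itemize}}

\noindent
Part (a) contains the theorem of \cite{MW}. In (d) the conditional probabilities differ from
those of $Q$ by amounts of order $\sqrt{\log\log n/n}$, instead of $n^{-\beta}$.

\bigskip\noindent
{\bf Application:} To test whether the order is at most $k$, stop and reject as soon as
$\chi_n>k$. A true hypothesis is rejected with probability at most $\alpha$, however long the
observation continues. Every stationary ergodic process of higher order, Markov or not, is
rejected almost surely.

\bigskip
The constants in (c) and (d) cannot be improved, even by an estimator designed for the
particular process or perturbation.

\bigskip\noindent
{\bf THEOREM 2.} {\it
\begin{itemize}
\item[(a)] For each $\alpha$ let $\chi_n^\alpha$ be an estimator which has property (b) of
Theorem 1 for the stationary ergodic chains of order at most $k$. If $P$ is stationary and
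ergodic, $0<I_k<\infty$ and $c<1$, then
$$\lim_{\alpha\to0}P\big(\chi_n^\alpha>k\mbox{ for some }n\le c\log(1/\alpha)/I_k\big)=0 .$$
\item[(b)] Let $P_\theta$ be a perturbation of a chain $Q$ of order $k$, and let $\chi_n^*$ be
any estimator which tends to $k$ almost surely under $Q$. If $\theta_n\to0$ and
$$\limsup_{n\to\infty}\frac{nI_k(P_{\theta_n})}{\log\log n}<1$$
then $\liminf_nP_{\theta_n}(\chi_n^*>k)=0$.
\end{itemize}}

Next suppose that $\X=\{1,\dots,a\}$ with $a\ge2$. Take $b=a$ in the definition of the counts,
and allow $r=0$. The maximum log-likelihood of order $r$ is
$$
\ell_n(r)=\sum_{z\in\X^r}\sum_xN_n(z,x)\log\hat p_n(x|z).
$$
Given a sequence $f(n)$, let $\hat\chi_n$ be the least maximizer of $\ell_n(r)-a^rf(n)$ over
{\em all} $0\le r\le n$.

\bigskip\noindent
{\bf THEOREM 3.} {\it
\begin{itemize}
\item[(a)] For each $\epsilon>0$ there is a constant $C_\epsilon$, depending only on
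$\epsilon$, such that for every stationary ergodic chain of finite order $\kappa$, almost
surely, for all large $n$,
$$\ell_n(r)-\ell_n(\kappa)\le(1+\epsilon)\log\log n+C_\epsilon a^{r+1}
\qquad\mbox{for all }\kappa\le r\le n .$$
\item[(b)] If $f(n)=o(n)$ and $\liminf f(n)/\log\log n>1/(a-1)$, then $\hat\chi_n\to\kappa$
almost surely for every stationary ergodic process.
\item[(c)] If $f(n)\le(\log\log n)/(a-1)$ for all large $n$, then there is an i.i.d.\ process
for which $\hat\chi_n\ge1$ infinitely often almost surely.
\end{itemize}}

It remains to examine the hypotheses of Theorem 1(a). Recurrence cannot be dropped. Consider
the walk on the integers which starts at $0$ and steps up with probability $2/3$ and down with
probability $1/3$. Change these probabilities to $1/2$ after the word $(-1,0)$. The two chains
have orders one and two. Both are transient, so under either law the likelihood ratio is
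eventually a positive constant. Hence the laws are equivalent, and no estimator converges to
the order for both. Countability is also needed.

\bigskip\noindent
{\bf THEOREM 4.} {\it Let $\X$ be an uncountable standard Borel space, for instance the real
line. No sequence of Borel estimators converges in probability to the order for all stationary
ergodic chains on $\X$ of order one or two.}

\section{Proof of Theorem 1}

In the estimates for a pair $(r,b)$ we write $\rho=1+1/b$, and
$$Z=X_{-r}^{-1},\qquad W=X_{-k}^{-1},\qquad Y=\min(X_0,b+1).$$
Since $\Lambda_n(k,r,b)$ does not increase with $k$,
\begin{equation}\label{reject}
\chi_n>k\quad\mbox{if }\Lambda_n(k,r,b)>t_n(r,b)\mbox{ for some }r>k,\ b\ge2 .
\end{equation}

We begin with underestimation. Let the process be stationary and ergodic, and let $k<\kappa$.
Almost surely $N_n(z,y)/n\to P(Z=z,Y=y)$, and words of probability zero never occur. Hence
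$M_n/m_n$ is bounded and $t_n(r,b)=\rho^3\log(1/\alpha)+O(\log\log n)$, where the last term
does not involve $\alpha$. Moreover $\Lambda_n(k,r,b)/n$ tends to
$$
I_{k,r,b}=\sum_{z\in B^r}\sum_yP(z)\,\psi\big(P(Y=y|Z=z),\,P(Y=y|W=z',Z\in B^r)\big),
$$
where $\psi(u,v)=u\log(u/v)-u+v\ge0$. As $b\to\infty$, the term with given $z$ and $y$ tends to
$P(z)\psi(p(y|z),p(y|z'))$. By Fatou's lemma, $\liminf_bI_{k,r,b}\ge I_{k,r}$. So for any
$0<I<I_k$ there are $r$ and $b$ with $\rho^{-3}I_{k,r,b}>I$. By (\ref{reject}) there is almost
surely an $n_0$, not depending on $\alpha$, such that
$$
\chi_n>k\qquad\mbox{for all }n\ge\max\big(n_0,\ \log(1/\alpha)/I\big).
$$
This proves (c), and also that $\liminf\chi_n\ge\kappa$.

For a recurrent chain with $\kappa\ge1$ take $r=\kappa$ and $k=\kappa-1$. Choose $b$ so large
that there are $z_1,z_2\in S\cap B^r$ with $z_1'=z_2'$ which give different laws to
$\min(X_t,b+1)$. The numbers of visits to any two states of an irreducible recurrent chain have
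a ratio which converges almost surely to a finite positive limit (Chung \cite{Ch}, \S I.15).
Hence $M_n/m_n$ is bounded, $m_n\to\infty$ and $t_n(r,b)=o(m_n)$. By Pinsker's inequality,
$$
\Lambda_n(k,r,b)\ge\frac{m_n}4\,\|\hat p_n(\cdot|z_1)-\hat p_n(\cdot|z_2)\|_1^2 ,
$$
and the norm has a positive limit by the strong law. Again $\liminf\chi_n\ge\kappa$.

\medskip
Overestimation is controlled by the next lemma. For $\rho>1$, the {\em scale} of an integer
$N\ge1$ is $j(N)=\lfloor\log_\rho N\rfloor$. The scale of $0$ is a special symbol $*$.

\bigskip\noindent
{\bf LEMMA 1.} {\it Consider $d$ independent i.i.d.\ sequences on $s$ letters, indexed by $z$,
with laws $p_z$. Let $D_z(N)=D(\hat p_{z,N}\|p_z)$, where $\hat p_{z,N}$ is the empirical law
of the first $N$ terms of sequence $z$. Fix scales $(j_z)$ and a number $u$. With probability
at least $1-e^{-u}$, all $(N_z)$ with $j(N_z)=j_z$ satisfy
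$$
\sum_zN_zD_z(N_z)\le\rho^2\Big(u+d+d(s-1)\log\frac\rho{\rho-1}\Big).
$$}

\noindent
{\bf Proof:} Agrawal \cite{Ag} proved that
$Ee^{\lambda\nu D_z(\nu)}\le(1-\lambda)^{-(s-1)}$ for all integers $\nu\ge1$ and
$0\le\lambda<1$. The empirical laws $\hat p_{z,N}$ form a reverse martingale, and
$D(\cdot\|p_z)$ is convex. Hence for $h>1$ the sequence $\exp(\lambda\nu D_z(N)/h)$,
$N\ge\nu$, is a bounded reverse submartingale. Apply Doob's $L^h$ inequality and let
$h\to\infty$. Since $(h/(h-1))^h\to e$, we get
$$
E\exp\Big(\lambda\nu\sup_{N\ge\nu}D_z(N)\Big)\le e\,(1-\lambda)^{-(s-1)} .
$$
Indices with $j_z=*$ contribute nothing and may be discarded. For the others let
$\nu_z=\lceil\rho^{j_z}\rceil$, so that $\nu_z\le N_z\le\rho\nu_z$. With $\lambda=1/\rho$,
$$
\rho^{-2}\sum_zN_zD_z(N_z)\le\sum_z\lambda\nu_z\sup_{N\ge\nu_z}D_z(N).
$$
The terms on the right are independent, and Markov's inequality finishes the proof.

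\bigskip
A chain of order at most $k$ may be generated as follows, for any $r\ge k$ (cf.\ Billingsley
\cite{Bi}). Attach to the words $z\in\X^r$ independent i.i.d.\ sequences with laws
$p(\cdot|z')$, draw $X_0^{r-1}$, and follow the $i$-th occurrence of $z$ by the $i$-th term of
its sequence. Then $\hat p_n(\cdot|z)$ is the empirical law of the first $N_n(z)$ terms,
truncated at $b+1$. For $r>k$, taking for $q$ the true truncated law shows that
$$
\Lambda_n(k,r,b)\le\sum_{z\in B^r}N_n(z)D_z(N_n(z)).
$$

We use Lemma 1 with $\rho=1+1/b$, $d=b^r$ and $s=b+1$. For a vector of scales, not all $*$, let
$J$ be its largest and $J-L$ its smallest numerical entry. Define $u$ by
$$
e^{-u}=\alpha\,2^{-r-b}\,(b+1)^{-1}(J+1)^{-\rho}\,(L+2)^{-d-2}.
$$
At most $(L+2)^d$ vectors have given $J$ and $L$, and $\sum_{J\ge0}(J+1)^{-\rho}\le b+1$. Hence
the sum of $e^{-u}$ over all $r$, $b$ and all vectors is at most $\alpha$.

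Now consider the vector of scales of the counts $N_n(z)$, and put
$\eta=\log\log(e^eM_n/m_n)\ge1$. Since $\log\rho\ge1/(b+1)$,
$$
J+1\le(b+1)\log(eM_n),\qquad L+2\le(b+1)\log(e^eM_n/m_n).
$$
Using $\log(b+1)\le b$ and $\rho\le3/2$, we find that $u+d+db\log(b+1)$ exceeds
$\log(1/\alpha)+\rho\log\log(eM_n)$ by at most
$$
\Big(r+\frac72b\Big)+(b^r+2)(b+\eta)+b^r(1+b^2)
\le\Big(\frac98+\frac32+\frac54\Big)b^{r+2}\eta\le4b^{r+2}\eta .
$$
Thus the bound in Lemma 1 is at most $t_n(r,b)$. Let $F(r,b,{\bf j})$ be the event that for some
$n$ the counts have the scale vector ${\bf j}$ and $\Lambda_n(k,r,b)>t_n(r,b)$. We have shown
that the probabilities of these events add up to at most $\alpha$. This proves (b).

By the Borel--Cantelli lemma only finitely many of the events occur. In the two cases of (a), a
word which occurs at all occurs infinitely often, almost surely. So each triple
$(r,b,{\bf j})$ is realized for only finitely many $n$. Taking $k=\kappa$ when $\kappa$ is
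finite, we get $\chi_n\le\kappa$ eventually. This proves (a).

\medskip
For (d) we need two facts about perturbations. Put
$v_t=\sum_xq(x|X_{t-k}^{t-1})g(X_{-\infty}^{t-1},x)^2$. This is a quasilocal function with mean
$\sigma^2$ under $Q$.

\bigskip\noindent
{\bf LEMMA 2.} {\it If $\theta_n\to0$ and $f$ is quasilocal, then
$n^{-1}\sum_{t=1}^nf(X_{-\infty}^t)\to E_Qf$ in $L^1(P_{\theta_n})$. Moreover
$I_k(P_\theta)\sim\sigma^2\theta^2/2$ as $\theta\to0$.}

\medskip\noindent
{\bf Proof:} We may assume that $f$ depends on finitely many coordinates. By Scheff\'e's lemma
the law of any finite block under $P_\theta$ tends to its law under $Q$ in total variation.
Cut the sum into pieces of length $L$. By stationarity the upper limit of the $L^1$ error is at
most $E_Q|L^{-1}\sum_{t=1}^Lf(X_{-\infty}^t)-E_Qf|$. This tends to zero with $1/L$ since $Q$
is ergodic.

Let $\bar g_\theta(w,x)=E_\theta(g(X_{-\infty}^{-1},x)|W=w)$. By martingale convergence,
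$$
I_k(P_\theta)=E_\theta\log(1+\theta g_0)-E_\theta\log(1+\theta\bar g_\theta(W,X_0)).
$$
Conditioning on the past shows that the first term is
$\frac12\theta^2E_\theta v_0+O(\theta^3)$, and $E_\theta v_0\to\sigma^2$. The second lies
between $0$ and $\theta^2\sum_{w,x}P_\theta(w)q(x|w)\bar g_\theta(w,x)^2$. It is
$o(\theta^2)$, because $\bar g_\theta(w,x)\to E_Q(g_0|W=w,X_0=x)=0$ whenever $Q(wx)>0$. The
lemma is proved.

\bigskip
Write $\theta=\theta_n$, and let $o_P$ and $O_P$ refer to $P_{\theta_n}$. By Lemma 2 the
hypothesis of (d) gives $\theta\sqrt n\to\infty$. Fix $r>k$ and $b$, and let $q_b$ be the
truncation of $q$ at $b+1$. The count $N_n(z,y)$ differs from the sum of the conditional
probabilities of its terms by a martingale with bounded increments, which is
$O_P(\sqrt n)=o_P(n\theta)$. By Lemma 2, $N_n(z)/n=Q(z)+o_P(1)$ and
$$
N_n(z,y)=N_n(z)q_b(y|z')+n\theta\big(E_Q(g_0;\,Z=z,Y=y)+o_P(1)\big).
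$$
Counts with $Q(z)q_b(y|z')=0$ vanish. For the others,
$$
\hat p_n(y|z)=q_b(y|z')\big(1+\theta\gamma(z,y)+o_P(\theta)\big),\qquad
\gamma(z,y)=E_Q(g_0|Z=z,Y=y).
$$
The pooled frequencies have the same expansion, with
$\bar\gamma(z',y)=E_Q(g_0|W=z',Z\in B^r,Y=y)$ in place of $\gamma$. Taylor's formula gives
$$
\Lambda_n(k,r,b)=\frac{n\theta^2}2\big(\sigma_{r,b}^2+o_P(1)\big),\qquad
\sigma_{r,b}^2=E_Q\big((\gamma(Z,Y)-\bar\gamma(W,Y))^2;\,Z\in B^r\big).
$$
As $b\to\infty$ we have $\gamma(Z,Y)\to E_Q(g_0|X_{-r}^0)$ and
$\bar\gamma(W,Y)\to E_Q(g_0|X_{-k}^0)=0$. Hence $\lim_r\lim_b\sigma_{r,b}^2=\sigma^2$. On the
other hand $M_n\le n$ and $M_n/m_n=O_P(1)$, so
$$t_n(r,b)\le\rho^3\log\log n+O_P(1).$$
Choose $r$ and $b$ so that $\rho^{-3}\sigma_{r,b}^2/\sigma^2$ is close enough to $1$. Then
(\ref{reject}) and Lemma 2 give (d), and Theorem 1 is proved.

\section{Proof of Theorem 2}

(a) Let $Q$ be the stationary chain of order at most $k$ which has the same $(k+1)$-block law as
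$P$. Every word which is possible under $P$ is possible under $Q$. So $Q$ is irreducible, hence
ergodic. Let $L_n=P(X_0^n)/Q(X_0^n)$. Barron's ergodic theorem for densities \cite{Ba} applies to
a stationary ergodic process and a dominating Markov measure with stationary transitions. It
states that $n^{-1}\log L_n$ converges almost surely to the limit of $E\log(L_r/L_{r-1})$,
provided these expectations are not all $-\infty$. Here they equal $I_{k,r}$, so the limit is
$I_k$.

Let $F$ be the event in the statement, $n=\lfloor c\log(1/\alpha)/I_k\rfloor$, and
$0<c<c'<1$. Since $F$ depends on $X_0^n$ and $Q(F)\le\alpha$,
$$
P(F)\le P(L_n>\alpha^{-c'})+\alpha^{-c'}Q(F)\longrightarrow0 .
$$

\medskip\noindent
(b) Let $n_i=i!$, so that $\log\log n_i\sim\log i$. Write $\theta(i)=\theta_{n_i}$ and
$P_i=P_{\theta(i)}$. By Lemma 2 there is a $c<1$ such that
$n_i\theta(i)^2\sigma^2/2\le c\log i$ for large $i$. In particular
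$n_{i-1}\theta(i)^2\to0$.

Let $Q_i$ agree with $P_i$ on $X_{-\infty}^{k-1}$ and continue with the transition probabilities
$q$. On $X_0^\infty$ it has density $h_i=P_i(X_0^{k-1})/Q(X_0^{k-1})$ with respect to $Q$, and
$h_i\to1$ in $L^1(Q)$. On $X_{-\infty}^{n_i}$ the density of $P_i$ with respect to $Q_i$ is
$$
L_i=\prod_{t=k}^{n_i}(1+\theta(i)g_t).
$$
Under $P_i$ the variables $g_t-\theta(i)v_t$ are bounded martingale differences. Expanding the
logarithm and applying Lemma 2 to $v_t$ and $g_t^2$, we get
$$
\log L_i=n_i\theta(i)^2\big(\sigma^2/2+o_P(1)\big)+O_P\big(\theta(i)\sqrt{n_i}\big).
$$
Thus $P_i(L_i\le i,\ h_i\le2)\to1$. Consequently, uniformly over events $F$ which depend on
$X_0^{n_i}$,
\begin{equation}\label{change}
P_i(F)\le2i\,Q(F)+o(1).
\end{equation}
Also, the relative entropy of $P_i$ with respect to $Q_i$ up to time $n_{i-1}$ is at most
$(n_{i-1}+1)\theta(i)^2\to0$. By Pinsker's inequality, the laws of $X_0^{n_{i-1}}$ under $P_i$
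and under $Q$ are at total variation distance $o(1)$.

Suppose that $P_{\theta_n}(\chi_n^*>k)\ge4\delta>0$ for all large $n$. Choose $i_0$ with
$Q(\chi_n^*>k\mbox{ for some }n\ge n_{i_0})<\delta$. The events
$$
F_i=\{\chi^*_{n_i}>k,\ \ \chi^*_{n_l}\le k\mbox{ for }i_0\le l<i\},\qquad i\ge i_0,
$$
are disjoint, and $P_i(F_i)\ge3\delta-o(1)$ by the last remark. By (\ref{change}),
$Q(F_i)\ge\delta/i$ for large $i$. This is impossible since the harmonic series diverges.

\section{Proof of Theorem 3}

(a) Fix $1<\rho\le2$. The letter $C$ denotes constants which depend only on $\rho$. For a word
$z$ of length at least $\kappa$, the law $p(\cdot|z)$ is that given by its last $\kappa$
letters. For $\kappa\le r\le n$ put
$$
R_n(r)=\sum_{z\in\X^r}N_n(z)D\big(\hat p_n(\cdot|z)\|p(\cdot|z)\big)
=\ell_n(r)-\sum_{t=r}^n\log p(X_t|X_{t-\kappa}^{t-1}).
$$
If $p_*$ is the least positive transition probability, then
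$\ell_n(\kappa)\ge\sum_{t=\kappa}^n\log p(X_t|X_{t-\kappa}^{t-1})$ implies
\begin{equation}\label{initial}
\ell_n(r)-\ell_n(\kappa)\le R_n(r)+r\log(1/p_*).
\end{equation}

We will predict the scale of the count of each word $zx$ from that of its prefix $z$. A poor
prediction can occur only if $R_n$ is large at the preceding length, and this leads to an
inequality which bounds $R_n$ in terms of its own square root.

An {\em array of depth $r$} consists of an integer $J\ge0$ and of scales $j_z$ for all words $z$
of lengths $\kappa,\dots,r$. We require that $j_{zx}=*$ whenever $j_z=*$ or $p(x|z)=0$. The array
observed at time $n$ has $J=j(n)$ and $j_z=j(N_n(z))$. Let $\omega(i)=\frac14(1+|i|)^{-2}$, and
give an array the weight
$$
w=(J+1)^{-\rho}\prod_{z\in\X^\kappa}\omega(j_z-J)\prod_{l=\kappa}^{r-1}\
\prod_{z\in\X^l,\,x\in\X}\omega\big(j_{zx}-j_z-\lfloor\log_\rho p(x|z)\rfloor\big).
$$
The factor belonging to a word whose scale is $*$ is to be read as $1/4$. Since
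$1/4+\sum_{i\in{\mathbb Z}}\omega(i)<1$, summing over the longest words first shows that the
total weight of the arrays of depth $r$ is at most $\sum_J(J+1)^{-\rho}<\infty$.

For each array apply Lemma 1 to its scales of length $r$, with $d=a^r$, $s=a$ and
$u=r+\log(1/w)$. The exceptional probabilities are summable over all arrays of all depths. Each
array is observed for only finitely many $n$, because it records $j(n)$. By the Borel--Cantelli
lemma, almost surely, for all large $n$ and all $\kappa\le r\le n$,
\begin{equation}\label{code}
\rho^{-2}R_n(r)\le\log(1/w)+Ca^{r+1},
\end{equation}
where $w$ is the weight of the observed array of depth $r$.

We now estimate $\log(1/w)$. The first factor contributes at most $\rho\log\log n+C$. By the
ergodic theorem, the words of length $\kappa$ contribute at most a finite random variable $\xi$
which depends on neither $n$ nor $r$. For the remaining words write
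$$
R_n(l)=\sum_{z\in\X^l,\,x\in\X}T_{z,x},\qquad
T_{z,x}=\psi\big(N_n(z,x),\,N_n(z)p(x|z)\big)\ge0,
$$
with $\psi$ as in Section 3. The count $N_n(zx)$ of the word $zx$ equals $N_{n-1}(z,x)$. If it
is positive, it therefore lies between $N_n(z,x)/2$ and $N_n(z,x)$. In that case let
$y=N_n(z,x)/(N_n(z)p(x|z))$. Since $N_n(z,x)\ge1$,
$$
T_{z,x}=N_n(z,x)\big(\log y-1+1/y\big)\ge|\log y|-1 .
$$
(For $y<1$ use $1/y\ge2\log(1/y)$.) The argument $i$ of $\omega$ in the factor of $zx$ thus
satisfies
$$
|i|\le2+\frac{|\log y|+\log2}{\log\rho}\le C(1+T_{z,x}).
$$
Hence this factor contributes at most $C+2\log(1+T_{z,x})\le C+2\sqrt{T_{z,x}}$. The same bound
holds when $N_n(zx)=0$. By (\ref{code}) and the Cauchy--Schwarz inequality,
$$
\rho^{-2}R_n(r)\le\xi+\rho\log\log n+Ca^{r+1}+2\sum_{l=\kappa}^{r-1}\sqrt{a^{l+1}R_n(l)} .
$$
Let $R^*=\max_{\kappa\le l\le r}R_n(l)$. Apply this inequality at the length where the maximum
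is attained, and sum the geometric series:
$$
\rho^{-2}R^*\le\xi+\rho\log\log n+Ca^{r+1}+7\sqrt{a^rR^*}.
$$
Since $7\sqrt{a^rR^*}\le(\rho^{-2}-\rho^{-3})R^*+Ca^r$, it follows that
$$
R_n(r)\le\rho^3\xi+\rho^4\log\log n+Ca^{r+1}.
$$
Finally, $r\log(1/p_*)-a^r$ is bounded above in $r$. Choosing $\rho^4<1+\epsilon$ and using
(\ref{initial}), we obtain (a).

\medskip\noindent
(b) If $k<\kappa$, choose $r$ with $I_{k,r}>0$. By the ergodic theorem
$(\ell_n(r)-\ell_n(k))/n\to I_{k,r}$. Since $f(n)=o(n)$, eventually $\hat\chi_n\ne k$. This
settles the case $\kappa=\infty$. If $\kappa$ is finite, choose $\epsilon>0$ with
$(a-1)f(n)\ge(1+2\epsilon)\log\log n$ for large $n$. For every $r>\kappa$,
$$
(a^r-a^\kappa)f(n)\ge(1+2\epsilon)a^{r-1}\log\log n>(1+\epsilon)\log\log n+C_\epsilon a^{r+1}
$$
as soon as $\epsilon\log\log n>C_\epsilon a^2$. By (a), eventually $\hat\chi_n\le\kappa$.

\medskip\noindent
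(c) Take any i.i.d.\ process with $P(X_t=1)=1/2$. Let $U_t=1$ if $X_t=1$ and $U_t=-1$ otherwise.
Then $S_n=\sum_{t=1}^nU_{t-1}U_t$ is a simple random walk. The difference $\ell_n(1)-\ell_n(0)$
is at least $n$ times the mutual information of the empirical law of the pairs
$(X_{t-1},X_t)$, $1\le t\le n$. By Pinsker's inequality and the law of the iterated logarithm,
$$
\ell_n(1)-\ell_n(0)\ge\frac1{2n}\Big(S_n-\frac1n\sum_{t=1}^nU_{t-1}\sum_{t=1}^nU_t\Big)^2
=\frac{S_n^2}{2n}-o(1)
$$
almost surely. The Kolmogorov--Erd\H{o}s test \cite{Er} states that if $\phi$ increases and
$\sum n^{-1}\phi(n)e^{-\phi(n)^2/2}=\infty$, then $S_n>\sqrt n\,\phi(n)$ infinitely often almost
surely. It applies to $\phi(n)^2=2\log\log n+2$. Hence infinitely often
$\ell_n(1)-\ell_n(0)>\log\log n\ge(a-1)f(n)$, and then $\hat\chi_n\ne0$. Theorem 3 is proved.

\medskip\noindent
{\bf Remark.} The proof of (c) shows that the coefficient of $\log\log n$ in (a) cannot be less
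than one. A term of order $a^r$ is needed too. For the uniform i.i.d.\ process let $r$ be the
least integer with $a^r\ge4n$. Two $r$-blocks at different positions agree with probability
$a^{-r}$. So with probability at least $1/2$, at most $n/2$ of the blocks $X_{t-r}^{t-1}$ are
repeated elsewhere in the sample. Then $\ell_n(r)\ge-(n/2)\log a$, while
$\ell_n(0)\sim-n\log a$ and $n>a^{r-1}/4$.

\section{Proof of Theorem 4}

All uncountable standard Borel spaces are isomorphic. So we may take $\X=E^{\mathbb N}$, where
$E=\{-1,1\}^2\times[0,1)$. Our processes will be countable products of independent $E$-valued
processes $(S_t,U_t,V_t)$.

For $0\le\epsilon<1$ let $S_t$ be the stationary sequence of signs with
$E(S_t|S_{-\infty}^{t-1})=\epsilon S_{t-2}$. It consists of two independent interleaved chains.
Let $V_t$ be i.i.d., uniform on $[0,1)$ and independent of it. We complete the triple in two ways.

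First, let $U_t$ be fair signs, independent of each other and of everything else, and call the
resulting law $\mu_\epsilon$. Then $\mu_0$ is i.i.d. For $\epsilon>0$ the order is two, because
$S_{t-1}$ is independent of $(S_t,U_t,V_t)$.

Second, given $K\ge1$ and a function $\varphi:\{0,\dots,K-1\}\to\{-1,1\}$, let
$U_t=\varphi(\lfloor KV_t\rfloor)S_{t-1}$. The present state now determines $S_{t-1}$, and the
order is one. Let $\nu_{\epsilon,K}$ be the average of these laws over all $\varphi$.

The process $\mu_\epsilon$ and the processes with a fixed $\varphi$ are mixing. So are countable
products of them, and the order of such a product is the largest order of a factor.

Let $d_n$ denote the total variation distance between laws of the coordinates $0,\dots,n$. If
the numbers $\lfloor KV_t\rfloor$, $0\le t\le n$, are distinct, then averaging over $\varphi$
turns the $U_t$ into independent fair signs. This, and a step by step coupling of the $S_t$, give
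\begin{equation}\label{tv}
d_n(\nu_{\epsilon,K},\mu_\epsilon)\le(n+1)^2/K,\qquad d_n(\mu_\epsilon,\mu_0)\le(n+1)\epsilon .
\end{equation}

Suppose that $\chi_n^*$ converges in probability to the order for all the chains in the theorem.
Put $n_0=0$ and choose $\epsilon_i,n_i,K_i$ inductively, writing $\nu_i=\nu_{\epsilon_i,K_i}$.
Let $\epsilon_i=2^{-i-3}/(n_{i-1}+1)$. The law
$$
R_i=\nu_1\times\dots\times\nu_{i-1}\times\mu_{\epsilon_i}\times\mu_0\times\mu_0\times\cdots
$$
is an average of ergodic chains of order two. Hence there is an $n_i>n_{i-1}$ with
$R_i(\chi^*_{n_i}=2)\ge3/4$. Let $K_i=2^{i+3}(n_i+1)^2$.

The law $R=\nu_1\times\nu_2\times\cdots$ is an average of ergodic chains of order one, so
$R(\chi_n^*=2)\to0$ by bounded convergence. However, (\ref{tv}) gives
$$
d_{n_i}(R,R_i)\le\sum_{l\ge i}\frac{(n_i+1)^2}{K_l}+\sum_{l>i}(n_i+1)\epsilon_l\le\frac14 .
$$
Thus $R(\chi^*_{n_i}=2)\ge1/2$ for every $i$. This contradiction proves Theorem 4.

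\end{document}
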